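\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Total positivity of the Eulerian triangle\\ for minors of linearly growing order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the triangle defined by
$T(n,k)=[a(n-k)+c]\,T(n-1,k-1)+(dk+e)\,T(n-1,k)$ with $a,c,d,e>0$, of which the
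Eulerian triangle is a special case. We prove that there is a constant $C$ such
that the minor with rows $n_1<\dots<n_r$ and columns $k_1<\dots<k_r$ is
nonnegative whenever $\max(n_1,k_i)\ge C(i-1)$ for all $i$. Brenti's conjecture
asserts that $C=1$ will do for the Eulerian triangle. In particular, all minors
of order $r$ are nonnegative from row $C(r-1)$ onwards, and columns spaced at
least $C$ apart form a totally positive matrix.

\medskip\noindent
\textbf{Keywords:} Total positivity, Eulerian triangle, Toda equation,
saddle-point method.
\end{abstract}

\section{Introduction}

A real matrix is \emph{totally positive} if it has no negative minor, and
\emph{totally positive of order $r$} (TP$_r$) if it has no negative minor of
order at most $r$; see \cite{Karlin,Pinkus} for the general theory. Planar
networks show that many combinatorial triangles are totally positive
\cite{Brenti95}. The best-known triangle to have resisted this method is the
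Eulerian triangle
\[
\bA\;=\;\begin{bmatrix}
1\\ 1&1\\ 1&4&1\\ 1&11&11&1\\ 1&26&66&26&1\\
\vdots&\vdots&\vdots&\vdots&\vdots&\ddots
\end{bmatrix},
\]
whose entry in row $n$ and column $k$ counts the permutations of $[n+1]$ with
$k$ descents.

\begin{conjecture}[{Brenti \cite[Conjecture~6.10]{Brenti96}}]\label{conj.brenti}
The matrix $\bA$ is totally positive.
\end{conjecture}

Chen, Deb, Dyachenko, Gilmore and Sokal \cite{CDDGS} placed $\bA$ in the family
$\bT=\bT(a,c,d,e)$ of lower-triangular matrices defined by $T(0,k)=\delta_{k0}$
and
\begin{equation}\label{eq.rec}
T(n,k)\;=\;[a(n-k)+c]\,T(n-1,k-1)\:+\:(dk+e)\,T(n-1,k)\qquad(n\ge1).
\end{equation}
Thus $\bA=\bT(1,1,1,1)$, and $\bT(2,1,2,1)$ is the Eulerian triangle of type~B.
They conjectured that every minor of $\bT$ is a polynomial in $a,c,d,e$ with
nonnegative coefficients, and their main theorem proves this when $d=0$. The
case $a=0$ is due to Brenti \cite{Brenti95}.

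Much less is known when $a$ and $d$ are both nonzero. Mao \cite{Mao} recently
used the real-rootedness of the row polynomials to prove that $\bT$ is TP$_3$
for all $a,c,d,e>0$. He also reports a computer-assisted argument for order~4
of $\bA$, which he does not claim as a proof, and cites work of Zhang on a
family of initial minors of $\bA$.

Here we treat minors of every order. For $I=\{n_1<\dots<n_r\}$ and
$J=\{k_1<\dots<k_r\}$, we write $[I|J]=\det\bigl(T(n_i,k_j)\bigr)$. As in
\cite{Mao}, we call this minor \emph{admissible} if $k_i\le n_i$ for all $i$.
The other minors vanish because $\bT$ is lower-triangular. A minor is
\emph{solid} if both $I$ and $J$ consist of consecutive integers. Our main
result is:

\begin{theorem}\label{thm.main}
Let $a,c,d,e>0$. There is a constant $C$, depending only on $c/a$ and $e/d$,
such that an admissible minor $[I|J]$ of $\bT(a,c,d,e)$ is strictly positive
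whenever
\begin{equation}\label{eq.cond}
\max(n_1,k_i)\;\ge\;C\,(i-1)\qquad\text{for }1\le i\le r.
\end{equation}
\end{theorem}

Since $k_i\ge i-1$ always holds, Conjecture~\ref{conj.brenti} says that all
minors of $\bA$ satisfying \eqref{eq.cond} with $C=1$ are nonnegative. The two
terms in the maximum give two immediate consequences.

\begin{corollary}\label{cor.main}
Let $a,c,d,e>0$, and let $C$ be as above.
\begin{enumerate}
\item[(i)] For every $r$, the rows $n\ge C(r-1)$ of $\bT$ form a TP$_r$ matrix.
In particular, all but finitely many admissible solid minors of order $r$ are
strictly positive.
\item[(ii)] For every integer $m\ge C$, the matrix
$\bigl(T(n,mk)\bigr)_{n,k\ge0}$ is totally positive.
\end{enumerate}
\end{corollary}

By \cite[Theorem~2.5]{Mao}, a triangle is TP$_r$ if its admissible solid minors
of order at most $r$ are positive. So part (i) leaves only finitely many
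determinants to be examined for each order.

We do not prove Conjecture~\ref{conj.brenti}: the solid minors whose first row
is less than $C(r-1)$ are not covered, and we have not computed a value of $C$.
Our theorem concerns real values of the parameters, and says nothing about
coefficientwise positivity.

The proof is analytic. In Section~\ref{sec.toda} we use the Toda equation to
give a local criterion for a kernel to be totally positive up to a large order.
In Section~\ref{sec.asymp} we approximate $T(n,k)$ by holomorphic functions with
exponentially small relative error. In Section~\ref{sec.proof} we make these
approximations exact on the entries of a given minor and apply the criterion.
The closest precedents we know for this kind of statement concern the Toeplitz
matrix of the Taylor coefficients of Riemann's $\xi$-function. Katkova
\cite{Katkova} proved that its solid minors of any fixed order are eventually
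positive, and Michalowski \cite{Mich} obtained a threshold cubic in the order.
In our setting it is the Toda equation that makes the threshold linear.

\section{Wronskians and the Toda equation}\label{sec.toda}

For a smooth function $K(u,v)$, put $\tau_0=1$ and
\[
\tau_r\;=\;\det\bigl(\partial_u^i\partial_v^jK\bigr)_{0\le i,j<r}.
\]
The Desnanot--Jacobi identity gives Darboux's form of the two-dimensional Toda
equation: wherever $\tau_r\ne0$,
\begin{equation}\label{eq.toda}
\tau_{r+1}\,\tau_{r-1}\;=\;\tau_r^2\;\partial_u\partial_v\log\tau_r .
\end{equation}
We regard \eqref{eq.toda} as an evolution in $r$, and control it by majorants
as in the proof of the Cauchy--Kovalevskaya theorem.

\begin{lemma}\label{lem.toda}
For each $M\ge1$ there is $\kappa_M>0$ with the following property. Let $F$ be
holomorphic, and real at real points, on a bidisc with real centre $(u_1,v_1)$
and radii $\rho_1,\rho_2$. Suppose that $\sigma:=F_{uv}(u_1,v_1)>0$ and that
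$|F_{uv}|\le M\sigma$ on the bidisc. Then for $K=\rme^F$ we have
\[
\tau_r(u_1,v_1)>0\qquad\text{for }1\le r\le1+\kappa_M\,\sigma\rho_1\rho_2 .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\sigma\rho_1\rho_2$. Translating and rescaling the variables
multiplies each $\tau_r$ by a positive constant. So we may assume that the
bidisc is the unit bidisc centred at $0$, and that $\sigma=\Lambda$. Whenever
$\tau_r(0)\ne0$, define the real power series
$B_r=(r\Lambda)^{-1}\partial_u\partial_v\log\tau_r$. Then \eqref{eq.toda} reads
\begin{equation}\label{eq.todaB}
\tau_{j+1}\tau_{j-1}\;=\;j\Lambda B_j\tau_j^2 .
\end{equation}
Suppose that $\tau_1,\dots,\tau_r$ are positive at $0$. Applying
$\partial_u\partial_v\log$ to \eqref{eq.todaB} gives
$(j+1)B_{j+1}-2jB_j+(j-1)B_{j-1}=\Lambda^{-1}\partial_u\partial_v\log B_j$ for
$1\le j<r$. Summing twice, we obtain
\begin{equation}\label{eq.volterra}
B_r\;=\;B_1+\frac1\Lambda\sum_{j=1}^{r-1}\Bigl(1-\frac jr\Bigr)\,
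\partial_u\partial_v\log B_j .
\end{equation}

Write $f\ll g$ if each coefficient of $f$ is bounded in modulus by the
corresponding coefficient of $g$. Since $B_1(0)=1$ and $|B_1|\le M$, Cauchy's
inequalities give $B_1-1\ll G_0(u+v)$, where $G_0(z)=Mz/(1-z)$. Let $G(z)$ be
the solution with $G(0)=0$ of
\[
G\;=\;G_0+\tfrac12L,\qquad L\;=\;-\log(1-G).
\]
It is holomorphic near $0$ by the implicit function theorem. The equation can be
written as $G=2G_0+\sum_{m\ge2}G^m/m$, so $G$ and $L$ have nonnegative
coefficients. Fix $z_0\in(0,1)$, depending only on $M$, such that $G$ converges
at $z_0$ and $G(z_0)<1$.

Put $h_r=7\sqrt{r/\Lambda}$. We claim that, as long as $h_r<z_0$,
\begin{equation}\label{eq.claim}
B_r-1\;\ll\;G(u+v+h_r)\qquad\text{and}\qquad\tau_{r+1}(0)>0 .
\end{equation}
The first statement gives $B_r(0)\ge1-G(z_0)>0$, so the second follows from it
by \eqref{eq.todaB}. Assume \eqref{eq.claim} for all indices $j<r$. Then
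$\log B_j\ll L(u+v+h_j)$. By \eqref{eq.volterra} and the equation for $G$, it
is enough to show that
\[
\frac1\Lambda\sum_{j=1}^{r-1}\Bigl(1-\frac jr\Bigr)L''(z+h_j)\;\ll\;
\tfrac12L(z+h_r).
\]
Expand both sides by Taylor's formula about $z$, and compare the multiples of
$L^{(p+2)}(z)$. The required inequality is
\[
(p+1)(p+2)\;\frac1r\sum_{j=1}^{r-1}\Bigl(1-\frac jr\Bigr)
\Bigl(\frac jr\Bigr)^{p/2}\;\le\;\frac{49}2\qquad(p\ge0).
\]
For $p=0$ the left side is at most $1$. For $p\ge1$, set $l=r-j$ and use
$j/r\le\rme^{-l/r}$. The left side is then at most
\[
\frac{(p+1)(p+2)}{r^2}\sum_{l\ge1}l\,\rme^{-lp/2r}
\;=\;\frac{(p+1)(p+2)}{4r^2\sinh^2(p/4r)}
\;\le\;\frac{4(p+1)(p+2)}{p^2}\;\le\;24 .
\]
This proves \eqref{eq.claim}, and we may take $\kappa_M=z_0^2/50$.
\end{proof}

The passage from Wronskians to ordinary determinants goes back to P\'olya
\cite{Polya}; see also \cite[Chapter~2]{Karlin}. We need a version that allows
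triangular support. We write $W$ for the Wronskian.

\begin{lemma}\label{lem.polya}
Let $-\infty\le b_1\le\dots\le b_r$, and let $f_1,\dots,f_r$ be smooth functions
on an interval. Suppose that, for each $j$, we have $f_j(x)=0$ for $x\le b_j$
and $W(f_1,\dots,f_j)(x)>0$ for $x>b_j$. Then
$\det\bigl(f_j(x_i)\bigr)\ge0$ for $x_1<\dots<x_r$, with strict inequality if
$x_i>b_i$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. If $x_1\le b_1$, the first
row vanishes. Otherwise restrict to $x>b_1$ and put $g_j=(f_j/f_1)'$. Since
$W(g_2,\dots,g_j)=W(f_1,\dots,f_j)/f_1^{\,j}$, the functions $g_2,\dots,g_r$
satisfy the hypotheses with $b_2,\dots,b_r$. Dividing row $i$ by $f_1(x_i)$ and
subtracting consecutive rows gives
\[
\det\bigl(f_j(x_i)\bigr)\;=\;\prod_{i=1}^rf_1(x_i)
\int_{x_1}^{x_2}\!\!dy_2\cdots\int_{x_{r-1}}^{x_r}\!\!dy_r\;
\det\bigl(g_j(y_i)\bigr)_{2\le i,j\le r}.
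\]
The integrand is nonnegative. If $x_i>b_i$ for all $i$, it is positive when each
$y_i$ is close to $x_i$.
\end{proof}

\begin{proposition}\label{prop.kernel}
Let $K$ be smooth on a rectangle, and let $b\in\R\cup\{-\infty\}$. Suppose that
$K=0$ where $u-v\le b$, and that $\tau_1,\dots,\tau_r>0$ where $u-v>b$. If
$u_1<\dots<u_r$, $v_1<\dots<v_r$ and $u_i-v_i>b$ for all $i$, then
$\det\bigl(K(u_i,v_j)\bigr)>0$.
\end{proposition}

\begin{proof}
Fix $u$, and apply Lemma~\ref{lem.polya}, with all $b_j=-\infty$, to the
functions $v\mapsto\partial_u^{\,i-1}K(u,v)$ on the interval $v<u-b$. This shows
that the functions $f_j=K(\,\cdot\,,v_j)$ satisfy $W(f_1,\dots,f_j)(u)>0$ for
$u>v_j+b$. Now apply Lemma~\ref{lem.polya} to them, with $b_j=v_j+b$.
\end{proof}

\section{Holomorphic approximations to the matrix $\bT$}\label{sec.asymp}

Put $\alpha=c/a$ and $\beta=e/d$. By \eqref{eq.rec},
$T(n,k;a,c,d,e)=a^kd^{\,n-k}\,T(n,k;1,\alpha,1,\beta)$. This is a positive
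rescaling of rows and columns, so from now on $\bT=\bT(1,\alpha,1,\beta)$. Its
entries are the generalised Eulerian numbers of Carlitz and Scoville \cite{CS}.
All constants may depend on $\alpha$ and $\beta$. We set
\[
s=\alpha+\beta,\qquad\theta=\tfrac14\min(\alpha,\beta,1),
\]
and use the coordinates
\[
u=n+s,\qquad v=k+\beta,\qquad w=u-v=n-k+\alpha .
\]
A \emph{lattice point} is a pair $(u,v)$ arising from integers $0\le k\le n$.
The reversal $k\to n-k$ preserves the recurrence if we also exchange
$\alpha\leftrightarrow\beta$; it exchanges $v\leftrightarrow w$.

The polynomials $P_n(x)=\sum_kT(n,k)x^k$ satisfy
$P_{n+1}=[\beta+(n+\alpha)x]P_n+x(1-x)P_n'$. In other words, $x\,d/dx$ maps
$x^\beta P_n/(1-x)^{n+s}$ to $x^\beta P_{n+1}/(1-x)^{n+1+s}$. This gives the
Worpitzky-type identity
\begin{equation}\label{eq.worp}
P_n(x)\;=\;(1-x)^{u}\sum_{m\ge0}\frac{\Gamma(m+s)}{\Gamma(s)\,m!}\,
(m+\beta)^n\,x^m .
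\end{equation}

Saddle-point asymptotics for Eulerian numbers are well known
\cite{Bender,GK}. We need versions in which the approximation is holomorphic in
$(u,v)$ and the error is exponentially small. We use Laplace's method in the
following standard form.

\begin{lemma}\label{lem.laplace}
Let $Q=[-\delta,\delta]^m$, and let $\Phi_0,\Phi,A$ be bounded and holomorphic
on the polydisc $|t_i|<2\delta$. Suppose that $\Phi_0$ and its gradient vanish
at $0$, and that $\re\Phi_0(t)\le-\mu|t|^2$ on $Q$, where $\mu>0$. If
$\epsilon=\sup|\Phi-\Phi_0|$ is small enough, then $\Phi$ has a unique critical
point $t_*$ near $0$. Both $t_*$ and $\Phi(t_*)$ are $O(\epsilon)$, and as
$N\to\infty$,
\[
\int_QA\,\rme^{N\Phi}\,dt\;=\;N^{-m/2}\,\rme^{N\Phi(t_*)}
\bigl(\gamma A(t_*)+O(N^{-1/2}\sup|A|)\bigr),
\]
where $\gamma=(2\pi)^{m/2}\det(-\Phi''(t_*))^{-1/2}$ satisfies
$|\gamma|\asymp1$. The constants depend only on $m$, $\delta$, $\mu$ and
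$\sup|\Phi_0|$.
\end{lemma}

\begin{proof}
The Hessian $\Phi_0''(0)$ has real part at most $-2\mu$ times the identity, so
its inverse is bounded. The implicit function theorem gives $t_*$. Replacing $Q$
by $Q+t_*$ changes the integral by an integral over $\partial Q+[0,1]t_*$. There
$\re\Phi\le-\mu\delta^2+O(\epsilon)$, so the change is negligible. For $t\in Q$,
the function $\Phi(t_*+t)-\Phi(t_*)-\Phi_0(t)$ is $O(\epsilon|t|^2)$, since it
and its gradient vanish at $0$. Hence
$\re[\Phi(t_*+t)-\Phi(t_*)]\le-\mu|t|^2/2$. Rescaling $t$ by $N^{-1/2}$ and
comparing with the Gaussian integral finishes the proof.
\end{proof}

\subsection{Near the edges of the triangle}

\begin{proposition}\label{prop.edge}
There is $\eta\in(0,1/20]$ such that, for every $\eps>0$, the following holds
for all sufficiently small $y_*>0$ and then all sufficiently large $N$. On the
domain
\[
\calD\;=\;\bigl\{(u,v)\in\C^2:\ |u-N|<\eta N,\quad|\arg v|<\eta,\quad
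\beta-2\theta<|v|<y_*N\bigr\}
\]
there is a holomorphic function $R$, real at real points, such that
$|\re R|\le\eps N$ and
\[
T(n,k)\;=\;v^u\,\rme^{R(u,v)}\bigl(1+O(\rme^{-\eta N})\bigr)
\]
at the lattice points of $\calD$. The same is true with $(v,\beta)$ replaced by
$(w,\alpha)$.
\end{proposition}

\begin{proof}
The last sentence follows from the rest by reversal. Let
\[
\omega(\xi)\;=\;\frac{\Gamma(\xi+\alpha)}{\Gamma(s)\,\Gamma(\xi-\beta+1)} .
\]
This function is holomorphic and $O((1+|\xi|)^s)$ for $\re\xi\ge0$. Its zeros
there are the points $\beta-1,\beta-2,\dots$ that lie in this half-plane. By
Stirling's formula, $|\omega(\xi)|\asymp|\xi|^{s-1}$ for large $|\xi|$ with
$\re\xi\ge0$.

Put $\Omega(\xi)=\xi^n\omega(\xi)$ for $\xi>0$, and $\Omega(\xi)=0$ for
$\xi\le0$. Then \eqref{eq.worp} says that
$T(n,k)=\sum_{l\ge0}(-1)^l\binom ul\Omega(v-l)$. Rotating the path of
integration shows that the Laplace transform of $\Omega$ is
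\[
\widehat\Omega(z)\;=\;z^{-n-1}\int_0^\infty\xi^n\,\omega(\xi/z)\,
\rme^{-\xi}\,d\xi\qquad(\re z>0),
\]
which is integrable on vertical lines when $n\ge1$. Laplace inversion and the
binomial series now give
\[
T(n,k)\;=\;\frac1{2\pi i}\int_{\re z=u/v}(1-\rme^{-z})^u\,\rme^{zv}\,
\widehat\Omega(z)\,dz .
\]
Substituting $z=u\zeta/v$ with $\zeta=1+i\vartheta$, and $\xi=u\rho$, we obtain
\begin{equation}\label{eq.double}
T(n,k)\;=\;\frac{u\,v^{u-s}}{2\pi}\int_{-\infty}^\infty\!\int_0^\infty
A\,\rme^{u\Psi}\,d\rho\,d\vartheta ,
\end{equation}
where
\[
A=\zeta^{s-1}\rho^{-s}\,\omega(v\rho/\zeta),\qquad
\Psi=\Phi_0+\log\bigl(1-\rme^{-u\zeta/v}\bigr),\qquad
\Phi_0=\zeta-\log\zeta-\rho+\log\rho .
\]

Use the coordinates $t=(\rho-1,\vartheta)$, and take $\delta=1/10$. For real $t$
we have
\[
\re\Phi_0\;=\;-\tfrac12\log(1+\vartheta^2)+(1-\rho+\log\rho),
\]
so $\Phi_0$ satisfies the hypotheses of Lemma~\ref{lem.laplace}. Define
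$\calK(u,v)=\int_QA\,\rme^{u\Psi}dt$, which is holomorphic on $\calD$.

Put $q=\rme^{-1/(2y_*)}$. For $(u,v)\in\calD$ and $|t_i|<2\delta$ we have
$\re(u\zeta/v)\ge1/(2y_*)$, so $\Psi-\Phi_0=O(q)$. If $\eta$ and $y_*$ are
small, Lemma~\ref{lem.laplace} therefore applies both to $\Psi$ and to
$\Phi=(u/N)\Psi$. These have the same critical point $t_*$, and $t_*$ and
$\Psi(t_*)$ are $O(q)$. For small $y_*$, the point $\xi=v\rho/\zeta$
corresponding to $t_*$ satisfies $|\arg\xi|<\pi/4$ and
$|\xi|>\beta-3\theta>\max(0,\beta-1)$. Hence $|A(t_*)|\asymp|v|^{s-1}$, while
$\sup|A|=O(|v|^{s-1})$. We conclude that, for large $N$,
\begin{equation}\label{eq.Ksize}
\calK\ne0\qquad\text{and}\qquad\log|\calK|=O(qN+\log N)\qquad\text{on }\calD .
\end{equation}

Now let $(u,v)\in\calD$ be a lattice point. Outside $Q$ we have
$\re\Phi_0\le-\mu_1$ for an absolute constant $\mu_1>0$, and
$|1-\rme^{-u\zeta/v}|\le1+q$. Moreover, for a fixed large $p$, the integral of
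$|A|\,\rme^{p\re\Phi_0}$ is $O(N^s)$. So the part of the integral in
\eqref{eq.double} outside $Q$ is $O(N^s\rme^{-(\mu_1-q)u})$. By
\eqref{eq.Ksize}, this is $O(\rme^{-\eta N}|\calK|)$, provided that
$\eta<\mu_1/2$ and $y_*$ is small.

The symmetry $\vartheta\to-\vartheta$ shows that $\calK$ is real at real points.
It has no zeros and is positive at the lattice points, so it is positive at all
real points of $\calD$. As $\calD$ is simply connected, we may put
$R=\log(u\,v^{-s}\calK/2\pi)$. The bound on $\re R$ follows from
\eqref{eq.Ksize}.
\end{proof}

\subsection{Away from the edges}

Let
\[
\phi(z)\;=\;\frac{1-\rme^{-z}}z\;=\;\int_0^1\rme^{-z\xi}\,d\xi .
\]
We use the branch of $\log\phi$ on $\C\setminus\pm i[2\pi,\infty)$ that is real
on $\R$. On $\R$ we have $(\log\phi)''>0$, and $-(\log\phi)'$ maps $\R$ onto
$(0,1)$. So for $0<y<1$, the function $\log\phi(z)+yz$ has a unique real
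critical point $z(y)$. Let $S(y)$ be the critical value. Both $z(y)$ and $S(y)$
extend holomorphically to a neighbourhood of $(0,1)$, and
\begin{equation}\label{eq.Sconcave}
S''(y)\;=\;-\frac1{(\log\phi)''(z(y))}\;<\;0\qquad(0<y<1).
\end{equation}

\begin{proposition}\label{prop.bulk}
Let $Y\subset(0,1)$ be compact. For all sufficiently small $\eta'>0$, the
following holds for large $N$, uniformly in $y_0\in Y$. On the bidisc
$|u-N|<\eta'N$, $|v-y_0N|<\eta'N$ there is a holomorphic function $R$, real at
real points, such that $\re R=O(\log N)$ and
\[
T(n,k)\;=\;n!\;\rme^{uS(v/u)+R(u,v)}\bigl(1+O(\rme^{-\eta'N})\bigr)
\]
at the lattice points of the bidisc.
\end{proposition}

\begin{proof}
Put $H(\xi)=\rme^{-\beta\xi}\phi(\xi)^{-s}$ and
\[
A_n(z)\;=\;[t^n]\;(1-t)^{-s}\,H\bigl(z(1-t)\bigr).
\]
For $z>0$, identity \eqref{eq.worp} gives
\[
\rme^{-\beta z}P_n(\rme^{-z})\;=\;(1-\rme^{-z})^u\,
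\Bigl(-\frac d{dz}\Bigr)^n\bigl[z^{-s}H(z)\bigr]\;=\;n!\,\phi(z)^uA_n(z).
\]
The two outer expressions are holomorphic for $|\im z|<2\pi$, so they agree
there. With $z_0=z(y_0)$, Cauchy's formula becomes
\begin{equation}\label{eq.single}
\frac{T(n,k)}{n!}\;=\;\frac1{2\pi}\int_{-\pi}^\pi\phi(z)^u\,\rme^{zv}\,
A_n(z)\,d\vartheta,\qquad z=z_0+i\vartheta .
\end{equation}

We need two estimates for $A_n(z)$. In both, $\re z$ lies in a fixed bounded
set. First suppose that $|\im z|\le\pi$. For $|t|<1$, the point $z(1-t)$ avoids
the cuts $\pm i[2\pi,\infty)$. For $|t|=1-1/n$, its distance from $\pm2\pi i$ is
at least a constant times $1/n$. Integrating over this circle gives
$A_n(z)=O(n^{2s})$.

Next suppose that $|\im z|\le1$. Then $H(z(1-t))$ is holomorphic and bounded on
a fixed neighbourhood of a disc $|t|\le1+\delta_1$, with $\delta_1>0$. Deform
the Cauchy contour into the circle $|t|=1+\delta_1$ together with a loop
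$\mathcal H$ around the segment $[1,1+\delta_1]$. This gives
$A_n(z)=A(n,z)+O((1+\delta_1)^{-n})$, where
\[
A(\nu,z)\;=\;\frac1{2\pi i}\int_{\mathcal H}t^{-\nu-1}(1-t)^{-s}
H\bigl(z(1-t)\bigr)\,dt
\]
is holomorphic in $\nu$ and $z$. With $t=\rme^{x}$, the integrand becomes
$\rme^{-\nu x}(-x)^{-s}(1+O(x))\,dx$. By Watson's lemma for loop integrals
\cite[Chapter~4]{Olver},
\begin{equation}\label{eq.watson}
A(\nu,z)\;=\;\frac{\nu^{s-1}}{\Gamma(s)}\bigl(1+O(1/N)\bigr)
\qquad\text{uniformly for }|\nu-N|<N/2 .
\end{equation}

Fix a small $\delta>0$, and define the holomorphic function
\[
\calK(u,v)\;=\;\frac1{2\pi}\int_{-\delta}^\delta\phi(z)^u\,\rme^{zv}\,
A(u-s,z)\,d\vartheta .
\]
Apply Lemma~\ref{lem.laplace} to the phase $\Phi$ given by
$N\Phi=u[\log\phi(z)-\log\phi(z_0)]+v(z-z_0)$. Here $\Phi_0$ is the value of
$\Phi$ at $(u,v)=(N,y_0N)$, so that $\Phi-\Phi_0=O(\eta')$. The critical point
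is $z(v/u)$. Using \eqref{eq.watson}, we get
\[
|\calK|\;\asymp\;N^{s-3/2}\,\bigl|\rme^{uS(v/u)}\bigr|,\qquad
uS(v/u)=u\log\phi(z_0)+vz_0+O(\eta'N).
\]
For $\delta\le|\vartheta|\le\pi$, the integral formula for $\phi$ and
compactness give $|\phi(z)|\le\rme^{-\mu_2}\phi(z_0)$, with $\mu_2>0$. Hence, at
lattice points, \eqref{eq.single} differs from $\calK$ by
$O(\rme^{-\mu_3N}\phi(z_0)^u\rme^{z_0v})$, where $\mu_3>0$ does not depend on
$\eta'$. This is $O(\rme^{-\eta'N}|\calK|)$ if $\eta'$ is small. As in the
previous proof, $\calK$ is positive at real points, and we take
$R=\log\calK-uS(v/u)$.
\end{proof}

\section{Positivity of the minors}\label{sec.proof}

\subsection{Solid minors}

\begin{proposition}\label{prop.solid}
There is $\kappa>0$ such that
$\det\bigl(T(n_0+i,k_0+j)\bigr)_{0\le i,j<r}>0$ whenever $0\le k_0\le n_0$ and
$r-1\le\kappa n_0$.
\end{proposition}

\begin{proof}
The case $r=1$ is trivial. If $r\ge2$ then $n_0\ge1/\kappa$, so by making
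$\kappa$ small we may assume that $N=n_0+s$ is as large as we please. Put
$v_0=k_0+\beta$, and let
\[
\mathcal W\;=\;[N,\,N+r-1]\times[v_0,\,v_0+r-1].
\]
The entries of the minor correspond to the \emph{grid points} $(N+i,v_0+j)$ of
this square.

We choose the constants in the following order. First take $\eta$ from
Proposition~\ref{prop.edge}. Next take $\eps$ small, as specified below, and a
corresponding $y_*\le1/2$. Then take $\eta'$ from Proposition~\ref{prop.bulk},
with $Y=[y_*/4,\,1-y_*/4]$. Finally take $\kappa$ small; in particular,
$\kappa\le\min(\eta,\eta',y_*)/8$. There are three cases:
\[
\text{(A)}\ \ v_0\le y_*N/4,\qquad\text{(B)}\ \ v_0/N\in Y,\qquad
\text{(C)}\ \ N-v_0\le y_*N/4 .
\]
We use Proposition~\ref{prop.edge} in case (A), Proposition~\ref{prop.bulk} with
$y_0=v_0/N$ in case (B), and the reversed form of Proposition~\ref{prop.edge} in
case (C). In each case the relevant domain contains all the lattice points of
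$\mathcal W$. Grid points with $k>n$ occur only in case (C).

\medskip\noindent\emph{Removing the error term.}
At each lattice point of $\mathcal W$, take the logarithm of the error factor in
the relevant proposition. This is a real number of size $O(\rme^{-\eta_1N})$,
where $\eta_1=\min(\eta,\eta')$. At the other grid points take $0$. Let $E(u,v)$
be the real polynomial of degree less than $r$ in each variable that
interpolates these values. For $|u|,|v|\le2N$, the moduli of the Lagrange basis
polynomials in either variable sum to at most
\[
\sum_{i=0}^{r-1}\frac{(4N)^{r-1}}{i!\,(r-1-i)!}\;=\;
\frac{(8N)^{r-1}}{(r-1)!}\;\le\;(8\rme/\kappa)^{\kappa N}.
\]
So if $\kappa$ is small, then $|E|\le1$ on the whole domain of $R$. Replace $R$
by $R+E$. The approximations are now \emph{exact} at the lattice points of
$\mathcal W$, and $|\re R|\le2\eps N$ in cases (A) and (C), while
$\re R=O(\log N)$ in case (B).

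\medskip
In each case we shall define a kernel $K=\rme^F$ whose values at the grid points
are the entries of the minor, up to positive row factors. We shall check that
Lemma~\ref{lem.toda} applies at every point $(u_1,v_1)\in\mathcal W$ where
$K\ne0$, with
\begin{equation}\label{eq.goal}
M=O(1)\qquad\text{and}\qquad\sigma\rho_1\rho_2\ge\mu_0N,
\end{equation}
the constants being independent of $\kappa$. For small $\kappa$, it follows that
$\tau_1,\dots,\tau_r>0$ at these points. Proposition~\ref{prop.kernel} then
completes the proof.

To estimate the derivatives of $R$ we use the Borel--Carath\'eodory and Cauchy
inequalities. In the setting of Proposition~\ref{prop.edge}, there is
$\lambda\in(0,1/20]$, independent of $\eps$, with the following property. If
$(u_1,v_1)$ is real, $|u_1-N|\le\eta N/2$ and
$\beta-\theta\le v_1\le y_*N/2$, then $\calD$ contains the bidisc with this
centre and radii $2\lambda N$, $2\lambda v_1$. On the bidisc of radii
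$\lambda N$, $\lambda v_1$ we therefore have
\begin{equation}\label{eq.Rder}
R_{uv}=O(\eps/v_1),\qquad R_{vv}=O(\eps N/v_1^2),
\end{equation}
with constants independent of $\eps$. The same holds in the reversed setting,
with $w$ in place of $v$.

\medskip\noindent\emph{Case} (A).
Take $F=u\log v+R$, with $\rho_1=\lambda N$ and $\rho_2=\lambda v_1$. Then
$F_{uv}=1/v+O(\eps/v_1)$. If $\eps$ is small, we get $\sigma\ge1/(2v_1)$ and
$|F_{uv}|\le2/v_1$. This gives \eqref{eq.goal}.

\medskip\noindent\emph{Case} (B).
Take $F=uS(v/u)+R$, with $\rho_1=\rho_2=\eta'N/4$. Then
\[
F_{uv}\;=\;-\frac v{u^2}\,S''(v/u)+O(N^{-2}\log N).
\]
This is $O(1/N)$ on the bidisc. By \eqref{eq.Sconcave}, it is at least a
positive constant times $1/N$ at the centre. This gives \eqref{eq.goal}.

\medskip\noindent\emph{Case} (C).
Here the kernel must also vanish at the grid points with $k>n$. To arrange this,
let
\[
\chi(x)\;=\;\frac{\rme^{-x}\sin^2\pi x}{x+\theta},\qquad
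F\;=\;u\log w+R(u,w)-hN\chi(w-\alpha),
\]
where $h>0$ is a small constant. Put $K=\rme^F$ for $w>\alpha-\theta$, and $K=0$
for $w\le\alpha-\theta$. At $x=-\theta$ the function $\chi$ has a simple pole
with positive residue, and $R$ is holomorphic across $w=\alpha-\theta$. So $K$
is smooth on $\mathcal W$. At a grid point, $w-\alpha=n-k$ is an integer. If it
is nonnegative then $\chi$ vanishes, and if it is negative then $K$ vanishes.
Hence $K=T(n,k)$ at every grid point. We apply Proposition~\ref{prop.kernel}
with $b=\alpha-\theta$; the diagonal grid points have
$w=n_0-k_0+\alpha>b$, as required.

Let $(u_1,v_1)\in\mathcal W$, put $w_1=u_1-v_1$, and suppose that
$p:=w_1-\alpha+\theta>0$. Note that $p\le w_1\le y_*N/2$ and $v_1\ge3N/4$. Take
$\rho_1=\rho_2=\lambda p/2$, so that $|w-w_1|\le\lambda p$ on the bidisc.
Differentiating, we find
\[
F_{uv}\;=\;\frac v{w^2}-R_{uw}-R_{ww}+hN\chi''(w-\alpha).
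\]
By \eqref{eq.Rder}, the two terms involving $R$ are $O(\eps N/w_1^2)$.

On the disc $|x+\theta-p|\le p/10$ we have
\[
|\rme^{-x}\sin^2\pi x|\;\le\;\exp(-\re x+2\pi|\im x|)\;\le\;\rme^\theta,
\]
so $\chi=O(1/p)$ there. Hence $\chi''(w-\alpha)=O(p^{-3})$ on the bidisc, and
\[
|F_{uv}|\;=\;O\bigl(N(p^{-2}+p^{-3})\bigr).
\]
At the centre, if $\eps$ is small, we have
\[
\sigma\;\ge\;\frac N{2w_1^2}+hN\chi''(p-\theta).
\]
Because of the pole, there is $p_0>0$ such that $\chi''(p-\theta)$ is at least a
positive constant times $p^{-3}$ for $p\le p_0$. For $p\ge p_0$ we have
$w_1\asymp p$, so we can fix $h$ small enough that
$h|\chi''(p-\theta)|\le1/(4w_1^2)$ throughout this range. In both ranges,
$\sigma$ is at least a positive constant times $N(p^{-2}+p^{-3})$. This gives
\eqref{eq.goal}.
\end{proof}

\subsection{Arbitrary minors}

It remains to remove the requirement that the rows and columns be consecutive.
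We follow Fekete's argument, as adapted to triangular matrices in
\cite[Theorem~2.5]{Mao}, and keep track of the rows that it uses. Suppose that
$k_1<l<k_r$ and $l\notin J$. Put $J^\circ=J\setminus\{k_1,k_r\}$, and let
$I'\subset I$ have $r-1$ elements. Then \cite[(1.2)]{Pinkus}
\begin{equation}\label{eq.fekete}
[I|J]\;[I'|J^\circ\cup\{l\}]\;=\;
[I|J^\circ\cup\{k_1,l\}]\;[I'|J\setminus\{k_1\}]\;+\;
[I|J^\circ\cup\{l,k_r\}]\;[I'|J\setminus\{k_r\}].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\kappa$ be as in Proposition~\ref{prop.solid}, and put $C=1+1/\kappa$.

We first show that an admissible minor with consecutive rows is positive if
$r-1\le\kappa n_1$. We use induction on $r$, and then on $k_r-k_1$. If the
columns are consecutive, this is Proposition~\ref{prop.solid}. Otherwise apply
\eqref{eq.fekete} with $I'=I\setminus\{n_1\}$. Every minor in it other than
$[I|J]$ is nonnegative by induction, and is positive if it is admissible.
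Lowering a column index preserves admissibility. Hence $[I'|J\setminus\{k_1\}]$,
$[I'|J^\circ\cup\{l\}]$ and $[I|J^\circ\cup\{k_1,l\}]$ are admissible, and
$[I|J]>0$.

Now let $[I|J]$ be any admissible minor satisfying \eqref{eq.cond}. We use
induction on $r$, and then on $n_r-n_1$. If the rows are consecutive, then
$k_r\le n_1+r-1$. So \eqref{eq.cond} with $i=r$ gives $n_1\ge(C-1)(r-1)$, and
the previous paragraph applies. Otherwise choose $l\notin I$ with $n_1<l<n_r$,
and put $I^\circ=I\setminus\{n_1,n_r\}$ and $J'=J\setminus\{k_r\}$. The
transpose of \eqref{eq.fekete} is
\[
[I|J]\;[I^\circ\cup\{l\}|J']\;=\;
[I^\circ\cup\{l,n_r\}|J]\;[I\setminus\{n_r\}|J']\;+\;
[I^\circ\cup\{n_1,l\}|J]\;[I\setminus\{n_1\}|J'] .
\]
Each minor here satisfies \eqref{eq.cond}, because its first row is at least
$n_1$ and its columns form an initial segment of $J$. So the induction
hypothesis applies to all of them except $[I|J]$. Raising a row index preserves
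admissibility. Hence $[I\setminus\{n_r\}|J']$, $[I^\circ\cup\{l\}|J']$ and
$[I^\circ\cup\{l,n_r\}|J]$ are positive, and so is $[I|J]$.
\end{proof}

We remark that the linear range in Lemma~\ref{lem.toda} is best possible. For a
positive integer $\Lambda$, the kernel $K=(1+uv)^\Lambda$ satisfies its
hypotheses at the origin with $\rho_1=\rho_2=1/2$, $M=2$ and $\sigma=\Lambda$,
yet $\tau_{\Lambda+2}=0$. Reaching $C=1$ will therefore require more information
about $\bT$ than the orders of magnitude used here.

\end{document}
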